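\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\numberwithin{equation}{subsection}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem*{theorem-non}{Theorem}
\newtheorem*{corollary-non}{Corollary}
\newtheorem{lmm}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{context}[subsubsection]{Context}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem*{rmk-non}{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Oc}{\mathcal{O}}
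\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\db}[1]{\textup{\textbf{D}}^{b}(#1)}
\newcommand{\hm}{\textup{Hom}}
\newcommand{\rhom}{\mathbb{R}\textup{Hom}}
\newcommand{\ltens}{\otimes^{\mathbb{L}}}
\newcommand{\usdim}{\overline{\textup{Sdim}}\,}
\newcommand{\lsdim}{\underline{\textup{Sdim}}\,}

\title{Finite dimensional algebras with transcendental Serre dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the upper and lower Serre dimensions of a family of finite dimensional algebras. They are obtained by gluing copies of a tubular canonical algebra along a bimodule that comes from a non-invertible integral functor on an elliptic curve. Both dimensions turn out to be transcendental. Hence the Serre dimensions of a smooth and proper dg category need not be rational, over any field and even in the presence of a full strong exceptional collection. In particular, we obtain semiorthogonal components of smooth projective rational varieties with transcendental Serre dimensions, and Serre functors whose entropy is not an algebraic function.
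\end{abstract}

\tableofcontents

\section{Introduction}

The Serre functor of a smooth projective variety $X$ is $-\otimes\omega_X[\dim X]$, so one can read off the dimension of $X$ from the speed at which its iterates move through the cohomological degrees. A.~Elagin and V.~Lunts (\cite{el21}) turned this observation into a definition, which is closely related to the categorical entropy of G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich (\cite{dhkk}).

Let us recall it. Let $\Cc$ be a smooth and proper dg category, with Serre functor $\mathbb{S}$ and generator $G$. Denote by $e_-(m)$ and $e_+(m)$ the smallest and the largest degree in which $\rhom(G,\mathbb{S}^mG)$ has cohomology. The upper and lower Serre dimensions of $\Cc$ are
\begin{equation*}
\usdim\Cc=\limsup_{m\to\infty}\frac{-e_-(m)}{m},\qquad \lsdim\Cc=\liminf_{m\to\infty}\frac{-e_+(m)}{m}.
\end{equation*}
They need not be integers, and they need not agree. They have been computed in many situations:
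\begin{itemize}
\item for path algebras, orbifold projective lines and several other classes of algebras, by A.~Elagin (\cite{e22}; see also \cite{el21});
\item for residual categories of Fano complete intersections, by A.~Kuznetsov and A.~Perry (\cite{kp21});
\item for graded gentle algebras, by W.~Chang, A.~Elagin and S.~Schroll (\cite{ces25}).
\end{itemize}
K.~Kikuta, G.~Ouchi and A.~Takahashi (\cite{kot21}) have related them to stability conditions.

All these computations produce rational numbers. One is thus led to ask whether the Serre dimensions of a smooth and proper dg category are always rational. We show that they are not. The answer is negative even in the most elementary setting in which the question makes sense, that of quotients of path algebras of acyclic quivers.

\begin{theorem-non}{\textup{\ref{main theorem}}}
Let $k$ be any field. Let $a,c$ be integers such that $0<a<2c$ and $c$ is invertible in $k$, and put $\theta=\arccos(a/2c)$. For every $r\geq2$ there is a finite dimensional $k$-algebra $\Lambda$, given by an acyclic quiver with relations, such that
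\begin{equation*}
\usdim\db{\Lambda}=2r+1-\frac{r\theta}{\pi},\qquad \lsdim\db{\Lambda}=\frac1r+\frac{\theta}{\pi}.
\end{equation*}
If $a\neq c$, both numbers are transcendental.
\end{theorem-non}

For instance, in characteristic different from $2$ we find an algebra with $18$ simple modules whose Serre dimensions are
\begin{equation*}
5-\frac{2}{\pi}\arccos\frac14=4.1608\ldots\qquad\text{and}\qquad\frac12+\frac1\pi\arccos\frac14=0.9195\ldots
\end{equation*}

The proof has two steps. The first is to find a functor that moves through the degrees at an irrational speed. Y.-W.~Fan and S.~Filip (\cite{ff23}) studied such speeds for autoequivalences, under the name of shifting numbers, and interpreted them as translation numbers for elliptic curves and abelian surfaces. We use their point of view. An autoequivalence of the derived category of an elliptic curve acts on rank and degree through $\textup{SL}_2(\Z)$, so its translation number is rational. However, the composition of the Fourier--Mukai transform with a twist and with the pullback along an isogeny can act as an irrational rotation. This functor descends to a tubular weighted projective line, and therefore to a finite dimensional algebra $A$, where it is represented by an ordinary bimodule $M$.

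The second step is to make a Serre functor detect this speed. We place copies of $A$ at the vertices of a quiver whose underlying graph is a cycle, and copies of $M$ along one side of the cycle. The powers of the Serre bimodule of the resulting algebra are assembled from pieces indexed by walks on the cycle. There can be cancellation among these pieces, and since $M$ is not invertible we do not try to describe it. We show instead that the two walks which run around the cycle in opposite directions split off as direct summands, and that they have extremal speed.

We deduce the following statements.

\begin{corollary-non}{\textup{\ref{geometric corollary}}}
Over any field, there is a tower of projective bundles whose derived category has an admissible subcategory with transcendental upper and lower Serre dimensions.
\end{corollary-non}

\begin{corollary-non}{\textup{\ref{independence}}}
Over any field, the upper Serre dimensions of finite dimensional algebras of finite global dimension span an infinite dimensional $\Q$-vector space. So do the lower Serre dimensions.
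\end{corollary-non}

\begin{corollary-non}{\textup{\ref{entropy corollary}}}
Over any field, there is a finite dimensional algebra of finite global dimension whose Serre functor has the following property: the exponential of its entropy $h_t$ is not an algebraic function of $e^t$.
\end{corollary-non}

The last section lists some questions that our examples leave open.

\begin{rmk-non}
An irrational rotation given by an integer matrix is also the source of the transcendental dynamical degree of J.~Bell, J.~Diller and M.~Jonsson (\cite{bdj20}). The construction and the transcendence argument below are different from theirs.
\end{rmk-non}

\section{Preliminaries and notation}

\subsection{Notation and conventions}
\begin{itemize}
\item We fix a field $k$ and an algebraic closure $\bar k$, and we write $D=\hm_k(-,k)$.
\item Algebras are finite dimensional over $k$, and modules are finite dimensional right modules. The field $k$ acts centrally on bimodules.
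\item An algebra is \emph{directed} if it is the quotient of the path algebra of an acyclic quiver by an admissible ideal.
\item $\db{A}$ is the bounded derived category of modules over an algebra $A$, and $\db{X}$ is that of coherent sheaves on a variety or stack $X$.
\item Differentials have degree $+1$. Thus, if $F$ is a module or a sheaf, $F[n]$ sits in degree $-n$.
\end{itemize}

\subsection{Reminders on Serre dimensions}

Let $A$ be a directed algebra. Then $A$ has a finite resolution by projective bimodules, so $\db{A}$ is smooth and proper. Suitably ordered, the indecomposable projective modules form a full strong exceptional collection. The Serre functor is $\mathbb{S}=-\ltens_ADA$ (see \cite{ha88}).

Serre dimensions do not depend on the choice of a generator (\cite{el21}). Taking $G=A$, we get
\begin{equation}\label{powers}
\rhom(A,\mathbb{S}^mA)\simeq\underbrace{DA\ltens_A\cdots\ltens_ADA}_{m\text{ factors}}=:(DA)^{\otimes m}.
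\end{equation}
Hence $e_-(m)$ and $e_+(m)$ are the extreme degrees in which $(DA)^{\otimes m}$ has cohomology.

\begin{lmm}\label{dual bimodule}
Let $M$ be an $A$-bimodule, and let $R$ be the right adjoint of the functor $-\ltens_AM:\db{A}\to\db{A}$. Then $-\ltens_ADM\simeq R\circ\mathbb{S}$.
\end{lmm}
\begin{proof}
Every object $Y$ of $\db{A}$ is perfect, so $Y\ltens_ADM\simeq D\rhom_A(Y,M)$. For $X\in\db{A}$ we obtain natural isomorphisms
\begin{align*}
\rhom_A(X,Y\ltens_ADM)&\simeq D\bigl(X\ltens_A\rhom_A(Y,M)\bigr)\\
&\simeq D\rhom_A(Y,X\ltens_AM)\simeq\rhom_A(X\ltens_AM,\mathbb{S}Y).
\end{align*}
The claim follows from the Yoneda lemma.
\end{proof}

\subsection{Reminders on sheaves on elliptic curves}\label{elliptic reminders}

Let $(E,o)$ be an elliptic curve over $\bar k$. The \emph{class} of $F\in\db{E}$ is the pair $(\textup{rk}\,F,\deg F)$. Torsion sheaves are regarded as semistable of slope $+\infty$. Let $\Fc$ be the Fourier--Mukai transform with kernel
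\begin{equation*}
\Pc=\Oc_{E\times E}(\Delta-\{o\}\times E-E\times\{o\}).
\end{equation*}
We will use the following classical facts.

\begin{thm}{\textup{(\cite{mu81}, \cite[Chapter 14]{po03})}}\label{fourier}
The functor $\Fc$ is an autoequivalence of $\db{E}$, with inverse $[-1]_E^*\circ\Fc[1]$. It acts on classes by $(x,d)\mapsto(d,-x)$. If $F$ is a semistable sheaf of positive slope, then $\Fc(F)$ is a semistable sheaf. If $F$ is a semistable sheaf of slope $\leq0$, then $\Fc(F)[1]$ is a semistable sheaf.
\end{thm}

Here $[c]_E$ denotes multiplication by the integer $c$ on $E$.

\begin{lmm}\label{isogeny}
Let $c$ be invertible in $k$. The functors $[c]_E^*$ and $[c]_{E*}$ send nonzero semistable sheaves to nonzero semistable sheaves. They act on classes by $(x,d)\mapsto(x,c^2d)$ and $(x,d)\mapsto(c^2x,d)$ respectively.
\end{lmm}
\begin{proof}
The map $[c]_E$ is an \'etale Galois cover of degree $c^2$. This gives the action on classes. By descent of the Harder--Narasimhan filtration, a sheaf is semistable if and only if its pullback is. Finally, $[c]_E^*[c]_{E*}F$ is the direct sum of the translates of $F$ by the $c$-torsion points, so it is semistable when $F$ is.
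\end{proof}

\subsection{Tubular canonical algebras}

\begin{context}\label{context}
If $\textup{char}\,k\neq2$, let $n=2$ and let $E$ be the curve $y^2=x^3-x$, on which $\mu_2$ acts by scaling $y$. If $\textup{char}\,k=2$, let $n=3$ and let $E$ be the curve $y^2+y=x^3$, on which $\mu_3$ acts by scaling $x$. In both cases $o$ is the point at infinity and $n$ is invertible in $k$. We put $\X=[E/\mu_n]$.
\end{context}

The fixed points $p_i$ of $\mu_n$ are $k$-rational. There are four of them if $n=2$, and three if $n=3$. The stack $\X$ is the weighted projective line of type $(2,2,2,2)$, respectively $(3,3,3)$. Give the line bundles $\Oc_E(jp_i)$ their natural linearizations, and consider
\begin{equation}
T=\Oc_E\ \oplus\bigoplus_{i}\bigoplus_{0<j<n}\Oc_E(jp_i)\ \oplus\ \Oc_E(no).
\end{equation}

\begin{thm}{\textup{(\cite{gl87})}}\label{tilting}
The bundle $T$ is a tilting object of $\db{\X}$. Its endomorphism algebra $A$ is a canonical algebra, with $6$ simple modules if $n=2$ and $8$ simple modules if $n=3$. In particular $A$ is directed, and $\rhom(T,-):\db{\X}\to\db{A}$ is an equivalence.
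\end{thm}

The theorem is stated in \cite{gl87} over an algebraically closed field. Since $T$ and the points $p_i$ are defined over $k$, it follows over $k$ by base change.

\begin{notation}
We write $u:\db{\X}\to\db{E_{\bar k}}$ for the functor that forgets the equivariant structure and extends scalars. It is exact for the standard $t$-structures and it kills no nonzero object. The Serre functor of $\X$ is $-\otimes\omega_{\X}[1]$ and $\omega_E$ is trivial, so
\begin{equation}\label{serre on X}
u\circ\mathbb{S}\simeq u[1].
\end{equation}
\end{notation}

\section{The Serre functor of a gluing along a cycle}

In this section $A$ is any directed algebra, $M$ is an $A$-bimodule and $r\geq1$ is an integer.

\subsection{The algebras \texorpdfstring{$\Lambda_r(A,M)$}{Lambda(A,M)}}

\begin{construction}\label{the algebra}
Let $Q_r$ be the quiver with vertices $0,1,\dots,r$ and with the following arrows:
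\begin{itemize}
\item the $r$ \emph{long} arrows $0\to1\to\cdots\to r$, each of them labelled by the bimodule $M$;
\item one \emph{short} arrow $0\to r$, labelled by the diagonal bimodule $A$.
\end{itemize}
Let $\Sigma=A^{r+1}$, and let $e_0,\dots,e_r$ be the units of its factors. For an arrow $\gamma:i\to j$, let $J_\gamma$ be the label of $\gamma$. We view it as a $\Sigma$-bimodule on which the $i$-th factor acts on the left and the $j$-th factor acts on the right, so that $J_\gamma=e_iJ_\gamma e_j$. Put $J=\bigoplus_\gamma J_\gamma$. We define
\begin{equation}
\Lambda=\Lambda_r(A,M):=\Sigma\oplus J,\qquad J\cdot J=0.
\end{equation}
This algebra is $\Z^2$-graded: $\Sigma$ has degree $(0,0)$, the long arrows have degree $(1,0)$ and the short arrow has degree $(0,1)$.
\end{construction}

\begin{rmk}\label{directed}
The radical of $\Lambda$ is $\textup{rad}\,\Sigma\oplus J$, and $e_iJe_j=0$ unless $i<j$. Therefore $\Lambda$ is directed, and it has $r+1$ times as many simple modules as $A$.
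\end{rmk}

\begin{ex}
The algebras $\Lambda_1(A,M)$ and $\Lambda_2(A,M)$ are
\begin{equation*}
\begin{pmatrix}A&M\oplus A\\0&A\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}A&M&A\\0&A&M\\0&0&A\end{pmatrix}.
\end{equation*}
In the second one, the product of the two copies of $M$ is zero.
\end{ex}

\subsection{Walks and powers of the Serre bimodule}

As a graded $\Sigma$-bimodule, the Serre bimodule of $\Lambda$ decomposes as
\begin{equation}\label{dual decomposition}
D\Lambda=\bigoplus_{i}D(e_i\Sigma)\oplus\bigoplus_\gamma DJ_\gamma.
\end{equation}
If $\gamma:i\to j$, then $DJ_\gamma=e_j(DJ_\gamma)e_i$, and its degree is opposite to that of $J_\gamma$. We may therefore think of it as the arrow $\gamma$ traversed backwards.

\begin{defn}
A \emph{return} is one of the following moves on $Q_r$:
\begin{itemize}
\item staying at a vertex, with label $DA$;
\item traversing the short arrow backwards, with label $DA$;
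\item traversing a long arrow backwards, with label $DM$.
\end{itemize}
An \emph{$m$-walk} is a sequence
\begin{equation*}
w=(\delta_1,\pi_1,\delta_2,\pi_2,\dots,\pi_{m-1},\delta_m),
\end{equation*}
where each $\delta_l$ is a return, each $\pi_l$ is an oriented path in $Q_r$ (possibly of length zero), and each term starts where the previous one ends.

The \emph{degree} of $w$ is the element of $\Z^2$ which counts the long arrows and the short arrows in $w$, those traversed backwards being counted with a minus sign. Let $|w|$ be the sum of the lengths of the paths $\pi_l$. If $B_1,\dots,B_q$ are the labels of the returns and arrows of $w$, in the order in which they occur, we put
\begin{equation}
K(w):=B_1\ltens_A\cdots\ltens_AB_q\,[\,|w|\,].
\end{equation}
\end{defn}

For each $m$ there are only finitely many $m$-walks.

\begin{prop}\label{filtration}
For every $m\geq1$ there is a decomposition in the derived category of $k$-vector spaces
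\begin{equation}
(D\Lambda)^{\otimes m}\simeq\bigoplus_{0\leq i\leq r}\ \bigoplus_{d\in\Z^2}V_{i,d}
\end{equation}
with the following property. Each complex $V_{i,d}$ has a finite filtration whose associated graded complex is quasi-isomorphic to $\bigoplus_wK(w)$, where $w$ runs through the $m$-walks of degree $d$ that start at $i$.
\end{prop}
\begin{proof}
We use the bar resolution relative to $\Sigma$. As $\Sigma$ is not semisimple, we first have to make everything flat over it.

Choose a finite resolution of each $J_\gamma$ by projective $A$-bimodules, and let $\tilde J\to J$ be the sum of these resolutions. Then $\tilde\Lambda=\Sigma\oplus\tilde J$, with $\tilde J\cdot\tilde J=0$, is a $\Z^2$-graded dg algebra, and $\tilde\Lambda\to\Lambda$ is a quasi-isomorphism. Choose a $\Z^2$-graded semi-free resolution $P\to D\Lambda$ as a dg $\tilde\Lambda$-bimodule. It is homotopically flat on both sides over $\tilde\Lambda$. Since $\tilde\Lambda$ is a bounded complex of projective $\Sigma$-modules on both sides, $P$ is also homotopically flat on both sides over $\Sigma$. The complex $(D\Lambda)^{\otimes m}$ is represented by the $m$-fold tensor product $P\otimes_{\tilde\Lambda}\cdots\otimes_{\tilde\Lambda}P$.

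Consider the normalized bar complex
\begin{equation*}
B=\bigoplus_{j\geq0}\tilde\Lambda\otimes_\Sigma(\tilde J[1])^{\otimes_\Sigma j}\otimes_\Sigma\tilde\Lambda.
\end{equation*}
The terms with $j>r$ vanish, because $Q_r$ has no longer paths. The augmentation $B\to\tilde\Lambda$ is a homotopy equivalence of right dg modules. Since $P$ is flat, it follows that $P\otimes_{\tilde\Lambda}B\otimes_{\tilde\Lambda}Y\to P\otimes_{\tilde\Lambda}Y$ is a quasi-isomorphism for every left dg module $Y$. We may thus insert a copy of $B$ between any two consecutive copies of $P$. We find that $(D\Lambda)^{\otimes m}$ is represented by a complex $V$ whose underlying graded space is
\begin{equation}\label{big complex}
\bigoplus_{j_1,\dots,j_{m-1}}P\otimes_\Sigma(\tilde J[1])^{\otimes_\Sigma j_1}\otimes_\Sigma P\otimes_\Sigma\cdots\otimes_\Sigma(\tilde J[1])^{\otimes_\Sigma j_{m-1}}\otimes_\Sigma P.
\end{equation}
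The differential preserves the $\Z^2$-grading and commutes with left multiplication by the $e_i$. Let $V_{i,d}$ be the part of degree $d$ of $e_iV$.

Filter $V$ by $j_1+\dots+j_{m-1}$. This filtration is finite and compatible with the decomposition. The bar differential lowers it, so the associated graded complex is (\ref{big complex}) with the internal differentials only. All the factors are homotopically flat over $\Sigma$, so the tensor products in (\ref{big complex}) are derived tensor products. We can then replace $\tilde J$ by $\bigoplus_\gamma J_\gamma$, and $P$ by the right hand side of (\ref{dual decomposition}), and expand. The product of two summands vanishes unless their idempotents match, in which case it is a tensor product over $A$. The terms that remain are precisely the complexes $K(w)$.
\end{proof}

Two of the summands $V_{i,d}$ involve a single walk.

\begin{lmm}\label{extreme walks}
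Let $m\geq1$.
\begin{enumerate}
\item There is exactly one $m$-walk $w_m^+$ whose degree has second coordinate $-m$. All its returns are along the short arrow, and each of its paths $\pi_l$ consists of all the $r$ long arrows.
\item There is exactly one $m$-walk $w_m^-$ which starts at $r$ and whose degree has first coordinate $-m$. All its returns are along long arrows. Its paths $\pi_l$ are trivial, except for $\lfloor(m-1)/r\rfloor$ of them, which consist of the short arrow.
\end{enumerate}
Consequently, $K(w_m^+)$ and $K(w_m^-)$ are direct summands of $(D\Lambda)^{\otimes m}$.
\end{lmm}
\begin{proof}
Only the $m$ returns can contribute negatively to the degree, and each of them contributes at most once.

In the first case all the returns must go from $r$ to $0$ along the short arrow, and no $\pi_l$ may use this arrow. Each $\pi_l$ is therefore the path from $0$ to $r$ formed by the long arrows.

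In the second case all the returns must be along long arrows, and no $\pi_l$ may use a long arrow. If $\delta_l$ ends at a vertex other than $0$, this forces $\pi_l$ to be trivial. If $\delta_l$ ends at $0$ and $l<m$, then $\pi_l$ must be the short arrow, since no return along a long arrow starts at $0$. This happens exactly when $r$ divides $l$.

The last assertion follows from Proposition \ref{filtration}.
\end{proof}

\section{Rotating bimodules}

\subsection{The dimension formula}

\begin{defn}\label{rotating}
Let $A$ be a nonzero directed algebra and let $s,\rho\in\R$. We say that an $A$-bimodule $M$ is \emph{rotating of type $(s,\rho)$} if there exist a class of nonzero objects of $\db{A}$, called \emph{pure}, and a real valued function $\phi$ on this class, called the \emph{phase}, such that:
\begin{enumerate}
\item[(R1)] the module $A$ is a finite direct sum of pure objects;
\item[(R2)] there is a constant $C$ such that $\textup{H}^i(X)=0$ whenever $X$ is pure and $|i+\phi(X)|>C$;
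\item[(R3)] if $X$ is pure, then so are $X\ltens_ADA$, $X\ltens_AM$ and $X\ltens_ADM$, and their phases are
\begin{equation*}
\phi(X)+s,\qquad\phi(X)+\rho,\qquad\phi(X)+s-\rho.
\end{equation*}
\end{enumerate}
\end{defn}

\begin{thm}\label{dimension formula}
Let $M$ be rotating of type $(s,\rho)$, and let $\Lambda=\Lambda_r(A,M)$.
\begin{enumerate}
\item If $\rho\geq0$, then $\usdim\db{\Lambda}=s+r(1+\rho)$.
\item If $\rho\geq1/r$, then $\lsdim\db{\Lambda}=s-\rho+1/r$.
\end{enumerate}
\end{thm}
\begin{proof}
We attach a \emph{height} to each move on $Q_r$:
\begin{equation*}
\begin{array}{l|c|c}
\text{move}&\text{label}&\text{height}\\ \hline
\text{staying at a vertex}&DA&s\\
\text{short arrow, backwards}&DA&s\\
\text{long arrow, backwards}&DM&s-\rho\\
\text{short arrow, forwards}&A&1\\
\text{long arrow, forwards}&M&1+\rho
\end{array}
\end{equation*}
The term $1$ in the last two lines accounts for the shift by $|w|$ in the definition of $K(w)$. Let $h(w)$ be the sum of the heights of the moves of a walk $w$.

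Write $A=\bigoplus_jP_j$ with $P_j$ pure. Then $K(w)[-|w|]$ is the direct sum of the objects $P_j\ltens_AB_1\ltens_A\cdots\ltens_AB_q$. By (R3), these are pure of phase $\phi(P_j)+h(w)-|w|$. Put $C'=C+\max_j|\phi(P_j)|$, which depends neither on $w$ nor on $m$. Pure objects are nonzero, so (R2) gives
\begin{equation}\label{location}
\textup{H}^*(K(w))\neq0,\qquad\textup{H}^i(K(w))=0\ \text{ for }\ |i+h(w)|>C'.
\end{equation}
By Proposition \ref{filtration}, every degree in which $(D\Lambda)^{\otimes m}$ has cohomology is a degree in which some $K(w)$ has cohomology. By Lemma \ref{extreme walks}, the cohomology of $K(w_m^{\pm})$ embeds in that of $(D\Lambda)^{\otimes m}$. Together with (\ref{location}), this yields
\begin{align}
h(w_m^+)-C'&\leq-e_-(m)\leq\max_wh(w)+C',\label{upper sandwich}\\
\min_wh(w)-C'&\leq-e_+(m)\leq h(w_m^-)+C',\label{lower sandwich}
\end{align}
where $w$ runs through the $m$-walks.

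Assume that $\rho\geq0$. Every return has height at most $s$, and every oriented path has height at most $r(1+\rho)$. Hence
\begin{equation*}
\max_wh(w)=h(w_m^+)=ms+(m-1)r(1+\rho),
\end{equation*}
and the first formula follows from (\ref{upper sandwich}).

Now assume that $\rho\geq1/r$, and put $\nu=s-\rho+1/r$, so that $\nu\leq s$. We claim that a return from $i$ to $j$ has height at least $\nu+(j-i)/r$, and that an arrow from $i$ to $j$ has height at least $(j-i)/r$. For the five lines of the table, these inequalities read
\begin{equation*}
s\geq\nu,\qquad s\geq\nu-1,\qquad s-\rho\geq\nu-\frac1r,\qquad1\geq1,\qquad1+\rho\geq\frac1r,
\end{equation*}
and they all hold. Summing them along an $m$-walk $w$ from $i$ to $j$, we obtain
\begin{equation*}
h(w)\geq m\nu+\frac{j-i}{r}\geq m\nu-1.
\end{equation*}
On the other hand,
\begin{equation*}
h(w_m^-)=m(s-\rho)+\Bigl\lfloor\frac{m-1}{r}\Bigr\rfloor\leq m\nu.
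\end{equation*}
The second formula follows from (\ref{lower sandwich}).
\end{proof}

\subsection{A rotating bimodule over a tubular algebra}

We return to Context \ref{context}, and we let $A=\textup{End}(T)$.

\begin{notation}\label{angle}
Fix integers $a,c$ such that $0<a<2c$ and $c$ is invertible in $k$. Put
\begin{equation}
\theta=\arccos\frac{a}{2c}\in\Bigl(0,\frac\pi2\Bigr),\qquad\rho=1-\frac\theta\pi\in\Bigl(\frac12,1\Bigr),\qquad\beta=c\,e^{i\pi\rho}.
\end{equation}
Then $\beta$ lies in the upper half plane, and $\beta^2+a\beta+c^2=0$.
\end{notation}

\begin{defn}
For $F\in\db{E_{\bar k}}$ put
\begin{equation}
Z(F)=-\deg F+\beta\cdot\textup{rk}\,F.
\end{equation}
We call $F$ \emph{pure} if $F\simeq F_0[j]$ for some nonzero semistable sheaf $F_0$ and some $j\in\Z$. In this case its \emph{phase} $\phi(F)$ is the unique real number in $(j,j+1]$ such that $Z(F)\in\R_{>0}\cdot e^{i\pi\phi(F)}$.
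\end{defn}

The phase is well defined because, for a nonzero sheaf $F_0$, the number $Z(F_0)$ lies either in the upper half plane or on the negative real axis.

\begin{construction}\label{the functor}
Consider the endofunctor of $\db{E_{\bar k}}$ given by
\begin{equation}
\Psi(F)=[c]_E^*\,\Fc\bigl(F\otimes\Oc_E(ao)\bigr)[1].
\end{equation}
By Theorem \ref{fourier}, its right adjoint is
\begin{equation}\label{adjoint}
\Psi^R(F)=[-1]_E^*\,\Fc\bigl([c]_{E*}F\bigr)\otimes\Oc_E(-ao).
\end{equation}

The group $\mu_n$ fixes $o$ and commutes with $[c]_E$. Acting diagonally on $E\times E$, it preserves the divisor that defines $\Pc$. Thus the three functors which make up $\Psi$ are given by equivariant kernels defined over $k$, and so are their right adjoints. It follows that $\Psi$ lifts to an integral functor $\Psi_{\X}:\db{\X}\to\db{\X}$, with a right adjoint $\Psi_{\X}^R$, such that
\begin{equation}\label{compatibility}
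u\circ\Psi_{\X}\simeq\Psi\circ u,\qquad u\circ\Psi_{\X}^R\simeq\Psi^R\circ u.
\end{equation}
\end{construction}

\begin{lmm}\label{rotation lemma}
If $F\in\db{E_{\bar k}}$ is pure, then $\Psi(F)$ and $\Psi^R(F)$ are pure, and
\begin{equation}
\phi(\Psi(F))=\phi(F)+\rho,\qquad\phi(\Psi^R(F))=\phi(F)-\rho.
\end{equation}
\end{lmm}
\begin{proof}
We may assume that $F$ is a semistable sheaf, of class $(x,d)$. Then $\phi(F)\in(0,1]$.

By Theorem \ref{fourier} and Lemma \ref{isogeny}, the object $\Psi(F)$ is a nonzero semistable sheaf shifted by $[0]$ or by $[1]$. So it is pure, with phase in $(0,2]$. Its class is $(-d-ax,c^2x)$, whence
\begin{equation}\label{eigenvector}
Z(\Psi(F))=-\beta d-(a\beta+c^2)x=-\beta d+\beta^2x=\beta Z(F).
\end{equation}
Therefore $\phi(\Psi(F))\equiv\phi(F)+\rho$ modulo $2$. Both numbers lie in $(0,2]$, so they are equal.

In the same way, (\ref{adjoint}) shows that $\Psi^R(F)$ is a nonzero semistable sheaf shifted by $[0]$ or by $[-1]$. So it is pure, with phase in $(-1,1]$. The object $\Psi\Psi^R(F)\simeq[c]_E^*[c]_{E*}F$ has class $(c^2x,c^2d)$. The identity (\ref{eigenvector}) holds for every object, so $\beta Z(\Psi^R(F))=c^2Z(F)$. Therefore $\phi(\Psi^R(F))\equiv\phi(F)-\rho$ modulo $2$. Both numbers lie in $(-1,1]$, so they are equal.
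\end{proof}

To end up with an ordinary algebra rather than a dg algebra, we need $\Psi_{\X}$ to be represented by a bimodule in degree zero.

\begin{lmm}\label{degree zero}
The complex $\rhom(T,\Psi_{\X}T)$ has cohomology only in degree $0$.
\end{lmm}
\begin{proof}
Since $n$ is invertible in $k$, morphisms on $\X$ are the $\mu_n$-invariant morphisms on $E$. So it suffices to prove that $\rhom(uT,\Psi uT)$ is concentrated in degree $0$.

The bundle $uT$ is a direct sum of line bundles of nonnegative degree. Let $L$ and $L'$ be two of them. As $\deg L+a>0$, Theorem \ref{fourier} and Lemma \ref{isogeny} give $\Psi(L)=W[1]$, where $W$ is a semistable bundle of rank $\deg L+a$ and degree $-c^2$. Thus $W$ has negative slope and $\hm(L',W)=0$. Hence $\rhom(L',W[1])$ is the space $\textup{Ext}^1(L',W)$ placed in degree $0$.
\end{proof}

\begin{prop}\label{example of rotating}
The $A$-bimodule $M=\hm(T,\Psi_{\X}T)$ is rotating of type $(1,\rho)$.
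\end{prop}
\begin{proof}
Identify $\db{\X}$ with $\db{A}$ by Theorem \ref{tilting}. An integral functor admits a dg enhancement, so by Morita theory (\cite{ke94}) $\Psi_{\X}$ corresponds to the derived tensor product with the dg bimodule $\rhom(T,\Psi_{\X}T)$. By Lemma \ref{degree zero}, this dg bimodule is quasi-isomorphic to $M$. By Lemma \ref{dual bimodule}, the three functors in (R3) thus correspond to
\begin{equation*}
\mathbb{S},\qquad\Psi_{\X},\qquad\Psi_{\X}^R\circ\mathbb{S}.
\end{equation*}

We declare $F\in\db{\X}$ to be pure if $uF$ is pure, and we put $\phi(F)=\phi(uF)$. The module $A$ corresponds to $T$, which is a sum of line bundles. This gives (R1).

If $F$ is pure and $\phi(F)\in(j,j+1]$, then $F[-j]$ is a sheaf. The cohomology groups of the corresponding complex of $A$-modules are the spaces $\hm(T,F[i])$, which vanish unless $i\in\{-j,-j+1\}$. This gives (R2), with $C=2$.

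Finally, (R3) follows from (\ref{serre on X}), (\ref{compatibility}) and Lemma \ref{rotation lemma}.
\end{proof}

\section{Transcendental Serre dimensions}

\subsection{The main theorem}

\begin{thm}\label{main theorem}
Let $k$ be any field. Let $a,c$ be integers such that $0<a<2c$ and $c$ is invertible in $k$, and put $\theta=\arccos(a/2c)$. Let $A$ and $M$ be as in Proposition \ref{example of rotating}. For every $r\geq2$, the algebra $\Lambda=\Lambda_r(A,M)$ is directed and
\begin{equation}
\usdim\db{\Lambda}=2r+1-\frac{r\theta}{\pi},\qquad\lsdim\db{\Lambda}=\frac1r+\frac\theta\pi.
\end{equation}
The first formula also holds for $r=1$. If $a\neq c$, these numbers are transcendental.
\end{thm}
\begin{proof}
The algebra $\Lambda$ is directed by Remark \ref{directed}. By Proposition \ref{example of rotating}, the bimodule $M$ is rotating of type $(1,\rho)$ with $\rho=1-\theta/\pi>1/2$. So the first part of Theorem \ref{dimension formula} applies for $r\geq1$, and the second part applies for $r\geq2$. They give the stated values.

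It remains to show that $\theta/\pi$ is transcendental when $a\neq c$. If it were rational, $2\cos\theta=a/c$ would be a sum of two roots of unity, hence an algebraic integer. But $a/c$ is a rational number in $(0,2)$ different from $1$. So $\theta/\pi$ is irrational.

The Gelfond--Schneider theorem (\cite[Chapter 10]{ni56}) states that, if $\alpha\neq0,1$ is algebraic and $b$ is algebraic and irrational, then every determination of $\alpha^b$ is transcendental. Now $e^{i\theta}$ is a determination of $(-1)^{\theta/\pi}$, and it is a root of $cz^2-az+c$. Hence $\theta/\pi$ is not algebraic.
\end{proof}

\begin{ex}
Let $\textup{char}\,k\neq2$, and take $a=1$ and $c=2$. For $r=2$ we get the algebra with $18$ simple modules mentioned in the introduction. For $r=1$ we get an algebra with $12$ simple modules whose upper Serre dimension is
\begin{equation*}
3-\frac1\pi\arccos\frac14=2.5804\ldots
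\end{equation*}
In characteristic $2$ one can take $a=1$ and $c=3$.
\end{ex}

\subsection{Some consequences}

\begin{cor}\label{geometric corollary}
Over any field, there is a tower of projective bundles $X$ and an admissible subcategory of $\db{X}$ whose upper and lower Serre dimensions are transcendental.
\end{cor}
\begin{proof}
By a theorem of D.~Orlov (\cite[Theorem 5.8]{or16}), a proper dg category with a full exceptional collection is equivalent to the subcategory generated by an exceptional collection on a smooth projective variety which is a tower of projective bundles. Such a subcategory is admissible. It suffices to apply this to the category $\db{\Lambda}$ of Theorem \ref{main theorem}, with $r=2$ and $a\neq c$.
\end{proof}

\begin{cor}\label{independence}
Over any field, the upper Serre dimensions of directed algebras span an infinite dimensional $\Q$-vector space. So do their lower Serre dimensions.
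\end{cor}
\begin{proof}
For each prime $\ell\neq\textup{char}\,k$, take $r=2$, $a=1$ and $c=\ell$. Let $\theta_\ell$ and $\beta_\ell$ be the corresponding numbers of Notation \ref{angle}. It is enough to show that $1$ and the numbers $\theta_\ell/\pi$ are linearly independent over $\Q$.

The algebraic integers $\beta_\ell$ and $\bar\beta_\ell$ have sum $-1$ and product $\ell^2$. Hence a place of $\overline{\Q}$ above $\ell$ divides exactly one of them, and the other finite places divide neither. Therefore $e^{2i\theta_\ell}=\bar\beta_\ell/\beta_\ell$ has nonzero valuation at the places above $\ell$, and valuation zero at all other finite places.

Suppose that $\sum_\ell n_\ell\theta_\ell/\pi\in\Z$ for some integers $n_\ell$, almost all zero. Then $\prod_\ell(\bar\beta_\ell/\beta_\ell)^{n_\ell}=1$. Taking a valuation above $\ell$, we find that $n_\ell=0$ for every $\ell$.
\end{proof}

The entropy of the Serre functor of a directed algebra $\Lambda$ is the function of $t\in\R$ given by
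\begin{equation}\label{entropy}
h_t=\lim_{m\to\infty}\frac1m\log\sum_i\dim\textup{H}^i\bigl((D\Lambda)^{\otimes m}\bigr)\,e^{-it}
\end{equation}
(\cite[Theorem 2.6]{dhkk}). The algebraicity of $e^{h_t}$ as a function of $e^t$ is among the problems discussed in \cite[\S4]{dhkk}.

\begin{cor}\label{entropy corollary}
Let $\Lambda$ be as in Theorem \ref{main theorem}, with $a\neq c$. There is no nonzero polynomial $F\in\mathbb{C}[x,y]$ such that $F(e^t,e^{h_t})=0$ for all $t$.
\end{cor}
\begin{proof}
Put $\sigma=\usdim\db{\Lambda}$. The proof of Theorem \ref{dimension formula} shows that $-e_-(m)/m$ converges to $\sigma$. Since $D\Lambda$ has a finite resolution by projective bimodules, the total dimension of the cohomology of $(D\Lambda)^{\otimes m}$ is at most $N^m$ for some constant $N$. For $t>0$, the sum in (\ref{entropy}) therefore lies between $e^{-te_-(m)}$ and $N^me^{-te_-(m)}$. Hence
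\begin{equation*}
\sigma t\leq h_t\leq\sigma t+\log N.
\end{equation*}
It follows that, as $t\to+\infty$, the value of the monomial $x^py^q$ at $(e^t,e^{h_t})$ lies between two positive multiples of $e^{(p+q\sigma)t}$. As $\sigma$ is irrational, the exponents $p+q\sigma$ are pairwise distinct. So one term of a nonzero polynomial $F$ dominates all the others, and $F(e^t,e^{h_t})\neq0$ for $t$ large.
\end{proof}

\section{Some remarks on the possible values}

Theorem \ref{main theorem} shows that Serre dimensions are not confined to the algebraic numbers, but it does not describe the set of their values. Every irrational value that we obtain is a rational linear combination of $1$ and an angle divided by $\pi$. By the Gelfond--Schneider theorem, angles of algebraic numbers can never produce an algebraic irrational in this way. We do not know whether a number such as $\sqrt2$ is the Serre dimension of a smooth and proper dg category.

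The two directions around the cycle $Q_r$ give different speeds, so in our examples the lower dimension is strictly smaller than the upper one. We do not know whether the two dimensions can be equal and irrational.

Finally, the subcategory in Corollary \ref{geometric corollary} is produced by a general embedding theorem. The residual categories of Fano complete intersections in projective space have rational Serre dimensions by \cite{kp21}. Our construction does not decide whether this remains true for the residual categories of arbitrary Fano varieties.

\begin{thebibliography}{DHKK14}

\bibitem[BDJ20]{bdj20} J.~P.~Bell, J.~Diller, M.~Jonsson, \emph{A transcendental dynamical degree}, Acta Math. 225 (2020).

\bibitem[CES25]{ces25} W.~Chang, A.~Elagin, S.~Schroll, \emph{Entropy of the Serre functor for partially wrapped Fukaya categories of surfaces with stops}, preprint (2025).

\bibitem[DHKK14]{dhkk} G.~Dimitrov, F.~Haiden, L.~Katzarkov, M.~Kontsevich, \emph{Dynamical systems and categories}, in: The influence of Solomon Lefschetz in geometry and topology, Contemp. Math. 621, Amer. Math. Soc. (2014).

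\bibitem[El22]{e22} A.~Elagin, \emph{Calculating dimensions of triangulated categories: path algebras, tensor powers and orbifold projective lines}, J. Algebra 592 (2022).

\bibitem[EL21]{el21} A.~Elagin, V.~A.~Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra 569 (2021).

\bibitem[FF23]{ff23} Y.-W.~Fan, S.~Filip, \emph{Asymptotic shifting numbers in triangulated categories}, Adv. Math. 428 (2023).

\bibitem[GL87]{gl87} W.~Geigle, H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, in: Singularities, representation of algebras, and vector bundles, Lecture Notes in Math. 1273, Springer (1987).

\bibitem[Ha88]{ha88} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press (1988).

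\bibitem[Ke94]{ke94} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994).

\bibitem[KOT21]{kot21} K.~Kikuta, G.~Ouchi, A.~Takahashi, \emph{Serre dimension and stability conditions}, Math. Z. 299 (2021).

\bibitem[KP21]{kp21} A.~Kuznetsov, A.~Perry, \emph{Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem[Mu81]{mu81} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[Ni56]{ni56} I.~Niven, \emph{Irrational numbers}, Carus Math. Monographs 11, Math. Assoc. of America (1956).

\bibitem[Or16]{or16} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[Po03]{po03} A.~Polishchuk, \emph{Abelian varieties, theta functions and the Fourier transform}, Cambridge Tracts in Math. 153, Cambridge University Press (2003).

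\end{thebibliography}

\end{document}
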